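\documentclass[aps,pra,reprint]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Optimal time profile for the long-distance magnetic transport of cold atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast a thermal cloud can be carried over a large distance $L$ by displacing the centre of a quadrupole magnetic trap of fixed gradient. If $a$ is the acceleration provided by the gradient, a single atom needs the time $\Delta t_N=2\sqrt{L/a}$ to go from rest to rest. We prove that in an ideal three-dimensional quadrupole field the whole cloud can be moved in exactly this time, with a heating that vanishes as $\ln^2L/L$. This rate is optimal up to the logarithms, and the duration is less than half of what the error function profile needs to keep the atoms confined. The centre is placed ahead of the cloud, then held at the midpoint, then placed behind the cloud, so that the trap images the initial phase space onto the destination. We also obtain the sharp cost in energy of going faster, bound the Majorana losses, and show that reaching $\Delta t_N$ requires a trap depth growing with $L$.
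\end{abstract}

\maketitle

\section{Introduction}

Many quantum gas experiments carry their atoms from one vacuum chamber to another in a moving quadrupole trap~\cite{Greiner}. Badr \emph{et al.}~\cite{Badr} compared several time profiles for this operation. The best one, built on the error function, moved sodium atoms over 31~cm in about 600~ms. They left open the question of the theoretically optimal trajectory over large distances.

Other traps are better understood. Harmonic traps admit transport without excitation~\cite{Couvert,Torrontegui}, including time-optimal solutions~\cite{Chen} and protocols made of sudden displacements~\cite{Alonso,Yu}. Any trap can be moved without excitation if an additional uniform force cancels the inertial force~\cite{Masuda,Torrontegui}. Without this extra control, anharmonic traps have been treated by perturbation theory or through exact single-particle trajectories~\cite{Zhang15,Zhang16}, and by numerical optimization~\cite{Lam,Morandi,Hagedorn}. Closest to our problem, Morandi \emph{et al.}~\cite{Morandi} numerically steer a thermal atom in a one-dimensional tweezer in nearly the minimal time allowed by the maximal force. A quadrupole trap, however, has no harmonic region and couples the three directions of motion. To our knowledge its optimal trajectory has remained unknown.

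This paper solves the problem in the limit of large distances, for the classical model used in Ref.~\cite{Badr}. Several ingredients are borrowed. Leading and then trailing an atom to exert the maximal force is standard~\cite{Chen,Morandi}. A well placed at the midpoint is used in Ref.~\cite{Alonso}. Magnetic kicks, imaging and bunching appear in Refs.~\cite{Myrskog,Arnold,Crompvoets}, and the cancellation of aberrations by symmetry comes from beam optics~\cite{Brown,Wan}. What is new is that one translated quadrupole field can refocus all six phase-space coordinates at no cost in time, together with the proof that no profile does appreciably better.

In section~\ref{model} we define the model and the trajectory. Section~\ref{results} states the results and compares them with smooth profiles. We analyse the motion of individual atoms in section~\ref{traj} and deduce the heating in section~\ref{heat}. Section~\ref{concl} concludes, and the two loss mechanisms are treated in the appendices.

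\section{Transport model}\label{model}

\subsection{Basic principles}

Following Ref.~\cite{Badr}, we consider classical atoms of mass $m$, without collisions or gravity, in the potential
\begin{equation}
V=F\sqrt{\alpha^2x^2+[y-y_0(t)]^2+(1+\alpha)^2z^2}.
\end{equation}
Here $F=2g_Fm_F\mu_Bb'/(1+\alpha)$ and $2b'$ is the field gradient along $z$. We keep $b'$ and the anisotropy $\alpha>0$ constant. The only control is the position $y_0(t)$ of the centre. It goes from $0$ to $L$ in a time $\Delta t$ and may be any piecewise smooth function with finitely many jumps. Atomic trajectories that hit the centre exactly form a set of measure zero and are discarded. The motion preserves phase-space volume.

The cloud starts in thermal equilibrium at temperature $T$. With $a=F/m$, we measure energies in units of $k_BT$, lengths in units of $r_0=k_BT/F$, velocities in units of $v_0=\sqrt{k_BT/m}$ and times in units of $t_0=v_0/a$. We write
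\begin{gather}
(x_1,x_2)=(x,z),\qquad (c_1,c_2)=(\alpha,1+\alpha),\notag\\
w=y-y_0,\qquad \rho^2=c_1^2x_1^2+c_2^2x_2^2 .\notag
\end{gather}
Then $V=\sqrt{w^2+\rho^2}$ and
\begin{equation}\label{eom}
\ddot x_j=-c_j^2x_j/V,\qquad \ddot y=-w/V .
\end{equation}
The initial distribution $\mu$ is proportional to $e^{-H}$, where $H$ is the energy in the trap at rest. The energy has a density proportional to $E^{7/2}e^{-E}$, with mean $9/2$.

The heating $\Delta E$ is the mean final energy in the trap at rest at $L$, minus $9/2$. Its infimum over all profiles of duration $\Delta t$ is denoted $\Delta E_{\min}(\Delta t)$. It is a nonincreasing function, since one can always wait at the end.

Because $|\ddot y|\le1$, one atom needs at least
\begin{equation}
\Delta t_N=2\sqrt L
\end{equation}
to go from rest to rest. The difficulty is that an atom receiving the full force is no longer confined along $y$. Under a uniform force the cloud would arrive with a size, and hence an energy, of order $\sqrt L$.

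\subsection{Design of the trajectory}

Choose a positive step function $d(\theta)$ on $[0,1]$ such that, for both $j=1$ and $j=2$, the problem
\begin{equation}\label{focus}
\varphi_j''+\frac{c_j^2}{d}\varphi_j=0,\quad \varphi_j(0)=\varphi_j(1)=0,\quad\varphi_j'(1)=1
\end{equation}
has a solution. For integer $\alpha$ one can take $d=1/\pi^2$. Appendix~\ref{appd} gives an explicit $d$ for every $\alpha$.

Let $\Delta t=2h\le\Delta t_N$, and let $s$ be the smaller root of $L=h^2+sh-s^2/4$. When $\Delta t_N-\Delta t$ is bounded,
\begin{equation}\label{s}
s=\Delta t_N-\Delta t+O(1/h).
\end{equation}
Set $h_\pm=h\mp s/2$, let $t$ run from $-h_-$ to $h_+$, and write $\sigma=\operatorname{sgn}t$. The reference motion
\begin{equation}
q(t)=h_-^2/2+h_-t-t|t|/2
\end{equation}
starts at rest at $0$, has acceleration $-\sigma$, and reaches $L$ with velocity $s$. Our profile is
\begin{equation}\label{profile}
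y_0(t)=\begin{cases}
q(t)+D(t), & -h_-<t<-\tau,\\
q(0)+st/2, & |t|\le\tau,\\
q(t)-D(t), & \tau<t<h_+,
\end{cases}
\end{equation}
with
\begin{equation}
D(t)=h_\sigma^2\,d(|t|/h_\sigma),\qquad \tau=4\sqrt{\ln h}.
\end{equation}
We call these three stages acceleration, hold and deceleration.

For $\alpha=1$ and $\Delta t=\Delta t_N$, the centre runs a distance $L/\pi^2$ ahead of the cloud, rests briefly at $L/2$, and then runs $L/\pi^2$ behind. Far from its apex, the trap exerts almost the full force along $y$ and guides the atoms harmonically in $x$ and $z$. By Eq.~(\ref{focus}), the cloud reaches the midpoint as a thin needle. Its leading atoms cross the centre first and start braking first, which refocuses the needle along $y$.

\section{Time profiles comparison}\label{results}

\subsection{Results}

Fix $\alpha$, $d$ and a number $S>0$. From now on $\Delta t\ge\Delta t_N-S$ and $L$ is large enough. The constants $C$ and $p$ depend only on $\alpha$, $d$ and $S$, and may change from line to line.

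\emph{Imaging.} Let an atom start at $(X_1,Y,X_2)$ with velocity $(v_1,v_y,v_2)$ and energy $E\le\Lambda=6\ln h$. Put $\eta=y-q(t)$. At the end of the profile~(\ref{profile}),
\begin{equation}\label{image}
\begin{split}
(x_1,\eta,x_2)&=(X_1,-Y,X_2),\\
(\dot x_1,\dot\eta,\dot x_2)&=(v_1,-v_y,v_2),
\end{split}
\end{equation}
up to errors of at most $C(1+E)^p\ln h/h$. This holds atom by atom and does not require thermal equilibrium.

\emph{Minimal heating.} With $(\cdot)_+$ the positive part,
\begin{equation}\label{law}
\left|\sqrt{2\Delta E_{\min}(\Delta t)}-(\Delta t_N-\Delta t)_+\right|\le C\frac{\ln L}{\sqrt L}.
\end{equation}
At the single-atom limit itself,
\begin{equation}\label{floor}
\frac{1-o(1)}{2L}\le\Delta E_{\min}(\Delta t_N)\le C\frac{\ln^2L}{L}.
\end{equation}
The lower bounds hold for every profile, and the upper bounds are achieved by Eq.~(\ref{profile}). In physical units, the shortest duration compatible with a fixed heating $\Delta E>0$ is therefore
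\begin{equation}\label{topt}
\Delta t_{\min}=2\sqrt{\frac La}-\frac1a\sqrt{\frac{2\Delta E}{m}}+o(t_0).
\end{equation}

\emph{Majorana losses.} The jumps in Eq.~(\ref{profile}) can be replaced by short continuous ramps without changing these results. In Ref.~\cite{Badr} an atom is counted as lost by a spin flip~\cite{Majorana} when the rotation rate of its local field exceeds a fraction $r_{\rm Maj}=0.4$ of its Larmor frequency. With the ramps, the fraction lost in this sense is at most
\begin{equation}\label{maj}
C\left(\varepsilon\sqrt L\,\ln L+\frac{\ln^2L}{L}\right),\qquad
\varepsilon=\frac{2\pi\hbar}{r_{\rm Maj}k_BTt_0}.
\end{equation}

\emph{Trap depth.} Along our profile, atoms with $E\le\Lambda$ stay below the potential $[\max d+o(1)]L$, and $\max d$ can be chosen as small as desired. Some growth of the depth with $L$ is unavoidable. If any profile has $\Delta E\le1$ and keeps half of the atoms in the region $V\le U$ at all times, with $U\ge1$, then
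\begin{equation}\label{depth}
\Delta t^2-\Delta t_N^2\ge\frac{\Delta t^2}{CU^{9/5}}-C(U+\Delta t).
\end{equation}
At fixed depth, $\Delta t/\Delta t_N$ thus stays strictly above one as $L\to\infty$. Reaching $\Delta t_N+O(1)$ requires $U\ge L^{5/18}/C$.

\subsection{Comparison with smooth profiles}

The best profile of Ref.~\cite{Badr} is $y_0=L(1+\operatorname{erf}\vartheta)/2$, where $2\vartheta=\ln[t/(\Delta t-t)]$ and $0<t<\Delta t$. Its acceleration is
\begin{equation}
\ddot y_0=\frac{8L}{\sqrt\pi\,\Delta t^2}\,e^{-\vartheta^2}\cosh^4\!\vartheta\;(\tanh\vartheta-\vartheta),
\end{equation}
whose modulus exceeds $17L/\Delta t^2$ at $\vartheta=2$. The comoving potential confines only if $|\ddot y_0|<1$, so this profile needs $\Delta t>2\Delta t_N$. The constant acceleration profile loses its confinement exactly at $\Delta t_N$.

For the parameters of Ref.~\cite{Badr} (sodium, $b'=65$~G/cm, $L=30.7$~cm), $\Delta t_N$ is 125~ms at $\alpha=1$ and 153~ms at $\alpha=2$. At $\alpha=1$ and $T=100~\mu$K one has $t_0=2.4$~ms, $L/r_0\simeq670$ and $\varepsilon\simeq5\times10^{-4}$. The explicit bound~(\ref{lower}) below shows that every profile of 120~ms or less heats this cloud by more than $k_BT$.

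We do not claim that this apparatus could reach 125~ms. Our upper bounds are asymptotic and we have not evaluated their constants. For the numbers above, the length of the needle is about $0.4D$, which is not a small fraction. Moreover, the offset $D=3.1$~cm exceeds both the linear region of those coils and the cut-off $10r_0=4.6$~mm adopted in Ref.~\cite{Badr}. Our profile requires a field that remains quadrupolar over the distance $D$, and $1\ll L/r_0\ll\varepsilon^{-2}$ up to logarithms.

\section{Classical trajectories}\label{traj}

We now prove Eq.~(\ref{image}). The proof allows either sign of $s$, as long as $s$ is bounded. We write $O_*(B)$ for a quantity bounded by $C(1+E)^pB$. Since $E\le\Lambda$, the prefactor is at most a power of $\ln h$.

\subsection{Nearly conserved quantities}

The function $u_j(t)=\sigma h_\sigma\varphi_j(|t|/h_\sigma)$ is continuously differentiable and solves $\ddot u_j+c_j^2u_j/D=0$. At both ends, $u_j=0$ and $\dot u_j=1$. Also $|u_j|\le C|t|$. Define
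\begin{equation}
f_j=\ddot x_j+c_j^2x_j/D,\qquad \xi_j=x_j-v_ju_j .
\end{equation}
Then $\ddot\xi_j+c_j^2\xi_j/D=f_j$, with $\xi_j=X_j$ and $\dot\xi_j=0$ initially. As $D$ is of order $h^2$, Gronwall's inequality gives
\begin{equation}\label{gron}
\frac{|\xi_j|}{h}+|\dot\xi_j|\le C\left(\frac{|X_j|}{h}+\int_{-h_-}^t|f_j|\,dt'\right).
\end{equation}
To follow the positions more accurately, we use
\begin{equation}
J_j=\dot u_jx_j-u_j\dot x_j,\qquad Z=\eta+\sigma(h_\sigma-|t|)\dot\eta .
\end{equation}
At both ends $J_j=x_j$ and $Z=\eta$. For $t\ne0$,
\begin{equation}\label{JZ}
\dot J_j=-u_jf_j,\qquad \dot Z=\sigma(h_\sigma-|t|)\ddot\eta .
\end{equation}

Outside the hold, $w=\eta+\sigma D$. As long as $r=|\eta|+\rho\le h^{5/4}$, expanding Eq.~(\ref{eom}) yields
\begin{equation}\label{outer}
\begin{split}
f_j&=\sigma c_j^2x_j\eta/D^2+O(r^3/h^6),\\
\ddot\eta&=\sigma\rho^2/(2D^2)+O(r^3/h^6).
\end{split}
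\end{equation}
Suppose that acceleration or deceleration begins with $r=O_*(h)$ and with $\dot x_j,\dot\eta=O_*(1)$. While $r\le h^{5/4}$, the right-hand sides are $O(h^{-3/2})$, and integration gives $r=O_*(h)$. Hence $r$ never reaches $h^{5/4}$. Throughout the stage, $f_j$ and $\ddot\eta$ are then $O_*(h^{-2})$, and the remainders in Eq.~(\ref{outer}) are $O_*(h^{-3})$.

\subsection{Acceleration}

These estimates and Eq.~(\ref{gron}) give, for $t\le-\tau$,
\begin{equation}\label{acc}
\begin{aligned}
\eta&=v_y(h_--|t|)+O_*(1), & \dot\eta&=v_y+O_*(1/h),\\
x_j&=v_ju_j+O_*(1), & \dot x_j&=v_j\dot u_j+O_*(1/h).
\end{aligned}
\end{equation}
Insert them in Eqs.~(\ref{JZ}) and (\ref{outer}). Extending the resulting integrals from $-\tau$ to $0$ costs only $O_*(\tau^3/h^3)$. With
\begin{equation}
K_j=c_j^2\int_0^1\frac{(1-\theta)\varphi_j^2}{d^2}\,d\theta,\qquad
\kappa=\frac12\sum_jK_jv_j^2,
\end{equation}
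we obtain
\begin{equation}\label{aberr}
\begin{split}
J_j(-\tau)&=X_j+K_jv_jv_y+O_*(1/h),\\
Z(-\tau)&=Y+\kappa+O_*(1/h).
\end{split}
\end{equation}
The aberrations $K_jv_jv_y$ and $\kappa$ are as large as the initial cloud, so they have to cancel later.

\subsection{Hold}

For $|t|\le\tau$ we have $w=\eta+ht-t|t|/2$ and $|\ddot w|\le1$. Starting from Eq.~(\ref{acc}),
\begin{equation}\label{w}
\dot w=h+O_*(\tau),\qquad w=h(t+v_y)+O_*(\tau^2).
\end{equation}
Since $|v_y|\le\sqrt{2\Lambda}=\sqrt3\,\tau/2$, the values $w(\pm\tau)$ have opposite signs and modulus at least $h\tau/10$. The atom therefore crosses the plane $w=0$ exactly once, at
\begin{equation}
t_c=-v_y+O_*(\ln h/h),
\end{equation}
and $V\ge\max(\rho,\,h|t-t_c|/2)$.

We next control the transverse size. The bound $|\ddot x_j|\le c_j$ gives $\rho=O_*(\tau^2)$, so the integral of $\rho/V$ over the hold is $O_*(\tau^2\ln h/h)$. As $|f_j|\le C\rho/V+C\rho/h^2$, Eq.~(\ref{gron}) bounds $\dot\xi_j$ by the same quantity. Thus $\xi_j$ remains $O_*(1)$ during the hold, and $\rho=O_*(1+|t|)$.

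Using this sharper estimate, together with $t_c=O_*(1)$ and $t'=|t-t_c|$, we find
\begin{align}
&\int_{-\tau}^\tau(1+|t|)\frac\rho V\,dt\notag\\
&\quad=O_*\!\left(\int_0^{2\tau}(1+t')\min\Big\{1,\frac{1+t'}{ht'}\Big\}dt'\right)\notag\\
&\quad=O_*\!\left(\frac{\ln h+\tau^2}{h}\right)=O_*\!\left(\frac{\ln h}{h}\right).\label{key}
\end{align}
Hence $J_j$ and $\dot x_j$ change by $O_*(\ln h/h)$ during the hold, and $\int|f_j|\,dt$ obeys the same bound.

Along $y$ we have $|\operatorname{sgn}w-w/V|\le\rho/V$. Equation~(\ref{key}) then gives $\dot\eta(\tau)-\dot\eta(-\tau)=2t_c+O_*(\ln h/h)$, that is,
\begin{equation}\label{flipv}
\dot\eta(\tau)=-v_y+O_*(\ln h/h).
\end{equation}

Finally, the centre moves uniformly during the hold, so $(\dot w^2+\dot x_1^2+\dot x_2^2)/2+V$ is conserved. At $t=\pm\tau$, one has $0\le V-|w|\le\rho^2/(2|w|)=O_*(\tau/h)$, and direct substitution shows that
\begin{equation}
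\frac{\dot w^2}{2}+|w|=\frac{h^2+\dot\eta^2}{2}\pm\Big(Z+\frac s2\dot\eta\Big).
\end{equation}
Equating the two energies and using Eq.~(\ref{flipv}) yields
\begin{equation}\label{flipz}
Z(\tau)=-Z(-\tau)+O_*(\ln h/h).
\end{equation}

\subsection{Deceleration}

By Eq.~(\ref{w}), $\eta(\tau)=hv_y+O_*(\ln h)$, so the estimates following Eq.~(\ref{outer}) apply again. With Eqs.~(\ref{gron}) and (\ref{flipv}) they give
\begin{equation}
\eta=v_y(h_+-t)+O_*(\ln h),\quad x_j=v_ju_j+O_*(\ln h).
\end{equation}
They also give $\dot\eta=-v_y$ and $\dot x_j=v_j\dot u_j$ up to $O_*(\ln h/h)$, which proves the velocity part of Eq.~(\ref{image}).

Integrating Eq.~(\ref{JZ}) leads to the same integrals $K_j$ as before, now with $\sigma=+1$. During this stage $J_j$ changes by $-K_jv_jv_y$ and $Z$ by $+\kappa$, up to $O_*(\ln h/h)$. Together with Eqs.~(\ref{aberr}) and (\ref{flipz}), and to the same accuracy,
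\begin{equation}
\begin{split}
x_j(h_+)&=X_j+K_jv_jv_y-K_jv_jv_y=X_j,\\
\eta(h_+)&=-(Y+\kappa)+\kappa=-Y .
\end{split}
\end{equation}
This completes the proof of Eq.~(\ref{image}).

\section{Heating}\label{heat}

\subsection{Upper bound}

Let $\Phi$ map the initial to the final values of $(x_1,\eta,x_2)$ and their derivatives, and set $W=H\circ\Phi-H$. The cloud arrives with the reference velocity $s$, so
\begin{equation}\label{dE}
\Delta E=\langle W\rangle+s\langle\dot\eta(h_+)\rangle+s^2/2 .
\end{equation}
On the set $G=\{H\le\Lambda\}$, Eq.~(\ref{image}) gives $W=O_*(\ln h/h)$, and in particular $|W|\le1$.

The mean of $W$ is in fact of second order. Volume preservation implies Jarzynski's identity $\langle e^{-W}\rangle=1$~\cite{Jarzynski}, whence $\langle W\rangle=\langle W+e^{-W}-1\rangle$. The last integrand is at most $W^2$ on $G$, and at most $H\circ\Phi+e^{-W}$ on the complement $G^c$. Therefore
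\begin{equation}
\langle W\rangle\le C\frac{\ln^2h}{h^2}+\int_{G^c}H\circ\Phi\,d\mu+\mu(\Phi(G^c)).
\end{equation}
The force is bounded, so $H\circ\Phi\le C(h^2+H)$ for all atoms and the second term is $O(h^{-3})$.

For the third term, reversing both $t$ and $\eta$ turns the motion into that of the same profile with $s$ replaced by $-s$. Equation~(\ref{image}) thus also applies to $\Phi^{-1}$. Every point with $H\le\Lambda-1$ consequently has its preimage in $G$, and $\mu(\Phi(G^c))\le\mu(H>\Lambda-1)=O(h^{-5})$.

Lastly, $v_y$ has zero mean on $G$, and $|\dot\eta(h_+)|\le C(h+\sqrt H)$ on $G^c$. Hence $\langle\dot\eta(h_+)\rangle=O(\ln h/h)$, and Eq.~(\ref{dE}) gives
\begin{equation}
\sqrt{2\Delta E}\le s+C\ln h/h .
\end{equation}
With Eq.~(\ref{s}), and by waiting at the end when $\Delta t>\Delta t_N$, this proves the upper bounds in Eqs.~(\ref{law}) and (\ref{floor}).

\subsection{Lower bound}

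Consider now an arbitrary profile, running over $-h\le t\le h$. For each atom let
\begin{equation}
A=\int_{-h}^h(|t|+t\ddot y)\,dt\ge0 .
\end{equation}
If $y_f$ and $v_f$ are its final position and velocity along $y$, integration by parts gives
\begin{equation}\label{ident}
hv_f-(y_f-L)=L-h^2+A-Y-hv_y .
\end{equation}

The entropy is conserved, so $\Delta E$ equals the relative entropy of the final distribution with respect to equilibrium in the final trap. The Gibbs variational principle then gives $\Delta E\ge\langle g\rangle_{\rm final}-\ln\langle e^g\rangle_{\rm eq}$ for any observable $g$. Take $g=\nu[h\dot y-(y-L)]$ with $0\le\nu\le1/2$. Rescaling $x$ and $z$ makes the equilibrium integral isotropic, and
\begin{equation}
\ln\langle e^g\rangle_{\rm eq}=\frac{\nu^2h^2}{2}-2\ln(1-\nu^2)\le\frac{\nu^2}{2}(h^2+6).
\end{equation}
By Eq.~(\ref{ident}), $\langle g\rangle_{\rm final}=\nu(L-h^2+\langle A\rangle)$. Choosing $\nu=Q/(h^2+6)$ we obtain
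\begin{equation}\label{lower}
\Delta E\ge\frac{Q^2}{2(h^2+6)}
\end{equation}
for every $Q\ge0$ that exceeds neither $L-h^2+\langle A\rangle$ nor $(h^2+6)/2$. This holds for all $L$. For $\Delta t\le\Delta t_N$ we have $L-h^2\ge h(\Delta t_N-\Delta t)$. Taking the latter as $Q$ proves the lower bound in Eq.~(\ref{law}).

For Eq.~(\ref{floor}) we have $L=h^2$, and we may assume $\Delta E\le1$. The function $k=1+\sigma\ddot y$ lies in $[0,2]$, with $A=\int|t|k\,dt$ and $v_f-v_y=\int\sigma k\,dt$. On one half of the time interval the integral of $k$ is at least $|v_f-v_y|$. Concentrating this weight as close to $t=0$ as possible shows that $A\ge(v_f-v_y)^2/4$.

Put $B=|y_f-L|+|Y|$, whose mean is bounded because $\Delta E\le1$. Equation~(\ref{ident}) gives $|v_f+v_y|\le(A+B)/h$, and hence $2|v_y|\le2\sqrt A+(A+B)/h$. Multiplying by $|v_y|$ leads to
\begin{equation}
v_y^2\le A+|v_y|(A+B)/h .
\end{equation}
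Integrating over the atoms with $|v_y|\le\sqrt h$ yields $\langle A\rangle\ge1-O(h^{-1/2})$. Equation~(\ref{lower}) with $Q=1-o(1)$ completes the proof.

\section{Conclusion}\label{concl}

In an ideal quadrupole trap, a thermal cloud can be moved over a large distance as fast as a single atom, with vanishing heating and using only the position of the trap centre. The minimal duration for a given heating is Eq.~(\ref{topt}). It is reached by using the trap as an imaging system, in which the cloud expands and is then refocused.

We have not closed the logarithmic gap in Eq.~(\ref{floor}), nor the gap between the depths $L^{5/18}$ and $L$. The optimal profile at a fixed moderate depth, as in present coil assemblies, also remains open, as do the effects of gravity and collisions.

\appendix

\section{Determination of the offset}\label{appd}

Let $\gamma=\pi\alpha/[2(1+\alpha)]$. Divide $[0,1]$ into four consecutive intervals of lengths $\ell_1,\ell_2,\ell_2,\ell_1$, where
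\begin{equation}
\ell_1=\tfrac12\cos^2\gamma,\qquad \ell_2=\tfrac12\sin^2\gamma .
\end{equation}
On an interval of length $\ell_i$ set $d=[2(1+\alpha)\ell_i/\pi]^2$.

For $c_2=1+\alpha$, each interval is a quarter of a period. A solution vanishing at $0$ therefore also vanishes at $1/2$ and $1$.

For $c_1=\alpha$, each interval contributes a phase $\gamma$. Take $\sin(\gamma\theta/\ell_1)$ on the first interval, its mirror image on the last, and a multiple of $\cos[\gamma(\theta-1/2)/\ell_2]$ in between. The logarithmic derivatives match because $\cot\gamma/\ell_1=\tan\gamma/\ell_2$.

After normalization both solutions satisfy Eq.~(\ref{focus}). For any integer $n\ge1$, the function $n^{-2}d(n\theta\bmod1)$ is also admissible, since rescaled copies of $\varphi_j$ can be joined with a continuous derivative at their zeros. Thus $\max d$ can be made arbitrarily small. The depth quoted in section~\ref{results} follows from $V\le D+O_*(h)$ outside the hold and $V\le2h\tau$ during it.

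\section{Ramps and Majorana losses}

Replace each jump of the offset $o=y_0-q$ by a ramp of duration $1/h$, placed outside the hold, along which $\ln(1+|o|)$ is linear in time. Outside the hold we then have $|\dot o|\le\lambda(1+|o|)$, with $\lambda=Ch\ln h$.

On the first and last ramps, $f_j$ and $\ddot\eta$ are bounded, while the weights $u_j$ and $h_\sigma-|t|$ in Eq.~(\ref{JZ}) are $O(1/h)$. On the other ramps $V\ge h\tau/10$ and $\rho/V=O_*(1/h)$, so that $f_j=O_*(1/h)$ and $\ddot\eta=O_*(h^{-2})$. Each ramp thus contributes $O_*(1/h)$ to $\int|f_j|\,dt$, $\int|\ddot\eta|\,dt$, $J_j$ and $Z$. These terms are within the errors of section~\ref{traj}. The same holds for the reversed motion, so section~\ref{heat} is unchanged.

Let $\mathbf R=(c_1x_1,w,c_2x_2)$. Up to signs it is proportional to the magnetic field, and $|\mathbf R|=V$. The field direction rotates at a rate of at most $|\dot{\mathbf R}|/V$, so an atom can be lost only if, at some time,
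\begin{equation}\label{crit}
V^2\le\varepsilon|\dot{\mathbf R}| .
\end{equation}
We may assume $\varepsilon\lambda\le1$, since otherwise Eq.~(\ref{maj}) is trivial. Set $\beta=\sqrt{\varepsilon\lambda}+\ln h/h$, and consider an atom with $E\le\Lambda$. Outside the hold, $|\dot{\mathbf R}|\le\lambda(1+V+|\eta|)+O_*(1)$. There are three cases.

(i) Outside the hold and the two end ramps, $V\ge h\tau/10$ and $\eta=O_*(h)$. Equation~(\ref{crit}) would force $V=O_*(1)$, which is impossible.

(ii) On the end ramps, $\eta=O_*(1)$ and Eq.~(\ref{crit}) gives $V=O_*(\beta)$. Using Eq.~(\ref{image}) for the last ramp, we get $X_j=O_*(\beta)$ for both $j$.

(iii) During the hold, $|\dot{\mathbf R}|\le2h\le\lambda$, so Eq.~(\ref{crit}) gives $V\le\sqrt{\varepsilon\lambda}$. By Eq.~(\ref{w}) this occurs at $t=-v_y+O_*(\ln h/h)$. At that time $u_j=-\varphi_j'(0)v_y$ and $\dot x_j=\varphi_j'(0)v_j$, up to $O_*(\ln h/h)$. Evaluating $J_j$ and comparing with Eq.~(\ref{aberr}) yields, for both $j$,
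\begin{equation}
X_j+[K_j-\varphi_j'(0)^2]\,v_jv_y=O_*(\beta).
\end{equation}

In cases (ii) and (iii), for given velocities, $X_1$ and $X_2$ are each confined to an interval of length $O_*(\beta)$. Within the shell $n\le E<n+1$, such initial conditions have probability at most $C(1+n)^pe^{-n}\beta^2$. Summing over $n$ and adding $\mu(G^c)=O(h^{-5})$ proves Eq.~(\ref{maj}).

\section{Finite trap depth}

Consider an arbitrary profile on $[-h,h]$ satisfying the assumptions of Eq.~(\ref{depth}). Averages in this appendix are taken over the atoms that stay in $V\le U$. Their normalized phase-space density is at most $C$ at all times. Let $\mathbf n=\mathbf R/V$, with $\mathbf R$ as above, and $\zeta(t)=1-|\langle n_y\rangle|$. Let $\Theta(t)$ be the variance of the velocity vector.

By Markov's inequality, three quarters of these atoms satisfy $1-n_y\operatorname{sgn}\langle n_y\rangle\le4\zeta$, and so lie in a sector of volume at most $C\zeta U^3$. Likewise, three quarters have a velocity within $2\sqrt\Theta$ of the mean. At least half satisfy both conditions, and the bound on the density implies
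\begin{equation}
\zeta U^3\Theta^{3/2}\ge1/C .
\end{equation}

The quantity $I=\langle|\mathbf r-\langle\mathbf r\rangle|^2\rangle/2$ is at most $CU^2$. It obeys the virial identity
\begin{equation}
\ddot I=\Theta-\langle V(1-\mathbf n\cdot\langle\mathbf n\rangle)\rangle .
\end{equation}
Since $1-\mathbf n\cdot\langle\mathbf n\rangle\ge0$, the last average is at most $U(1-|\langle\mathbf n\rangle|^2)\le2U\zeta$. Therefore
\begin{equation}
\ddot I\ge\frac{1}{C\zeta^{2/3}U^2}-2U\zeta\ge\frac{10}{3}U(\zeta_*-\zeta).
\end{equation}
Here $\zeta_*=(2CU^3)^{-3/5}$ is the zero of the middle expression, which is convex in $\zeta$ and lies above its tangent there.

Multiply by $\chi(t)=\min(|t|,h-|t|)$ and integrate. One has $\int\chi\,dt=h^2/2$, and two integrations by parts give $\int\chi\ddot I\,dt\le4\max I$. As $\ddot y=-n_y$, it follows that
\begin{equation}
\langle A\rangle\ge\int|t|\zeta\,dt\ge\int\chi\zeta\,dt\ge\frac{\zeta_*h^2}{2}-CU .
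\end{equation}
The means of $|Y|$, $|v_y|$, $|y_f-L|$ and $|v_f|$ are bounded, because $\Delta E\le1$ and we have kept at least half of the atoms. Averaging Eq.~(\ref{ident}) thus gives $h^2-L\ge\langle A\rangle-Ch$, which proves Eq.~(\ref{depth}).

\begin{thebibliography}{99}
\bibitem{Greiner} M.~Greiner, I.~Bloch, T.~W.~H\"ansch, and T.~Esslinger, Phys. Rev. A \textbf{63}, 031401 (2001).
\bibitem{Badr} T.~Badr, D.~Ben Ali, J.~Seaward, Y.~Guo, F.~Wiotte, R.~Dubessy, H.~Perrin, and A.~Perrin, \emph{Comparison of time profiles for the magnetic transport of cold atoms}, arXiv:1809.07096.
\bibitem{Couvert} A.~Couvert, T.~Kawalec, G.~Reinaudi, and D.~Gu\'ery-Odelin, EPL \textbf{83}, 13001 (2008).
\bibitem{Torrontegui} E.~Torrontegui \emph{et al.}, Phys. Rev. A \textbf{83}, 013415 (2011).
\bibitem{Chen} X.~Chen, E.~Torrontegui, D.~Stefanatos, J.-S.~Li, and J.~G.~Muga, Phys. Rev. A \textbf{84}, 043415 (2011).
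\bibitem{Alonso} J.~Alonso, F.~M.~Leupold, B.~C.~Keitch, and J.~P.~Home, New J. Phys. \textbf{15}, 023001 (2013).
\bibitem{Yu} Y.-T.~Yu \emph{et al.}, arXiv:2511.20026.
\bibitem{Masuda} S.~Masuda and K.~Nakamura, Proc. R. Soc. A \textbf{466}, 1135 (2010).
\bibitem{Zhang15} Q.~Zhang, X.~Chen, and D.~Gu\'ery-Odelin, Phys. Rev. A \textbf{92}, 043410 (2015).
\bibitem{Zhang16} Q.~Zhang, J.~G.~Muga, D.~Gu\'ery-Odelin, and X.~Chen, arXiv:1602.04643.
\bibitem{Lam} M.~R.~Lam \emph{et al.}, Phys. Rev. X \textbf{11}, 011035 (2021).
\bibitem{Morandi} O.~Morandi, S.~Nicoletti, V.~Gavryusev, and L.~Fallani, arXiv:2501.10494.
\bibitem{Hagedorn} \emph{Modeling fast three-dimensional tweezer transport of neutral atoms with Hagedorn wave packets}, arXiv:2612.15365.
\bibitem{Myrskog} S.~H.~Myrskog \emph{et al.}, arXiv:quant-ph/9812031.
\bibitem{Arnold} A.~S.~Arnold, M.~J.~Pritchard, D.~A.~Smith, and I.~G.~Hughes, New J. Phys. \textbf{8}, 53 (2006).
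\bibitem{Crompvoets} F.~M.~H.~Crompvoets \emph{et al.}, Phys. Rev. Lett. \textbf{89}, 093004 (2002).
\bibitem{Brown} K.~L.~Brown, IEEE Trans. Nucl. Sci. \textbf{26}, 3490 (1979).
\bibitem{Wan} W.~Wan and M.~Berz, Phys. Rev. E \textbf{54}, 2870 (1996).
\bibitem{Majorana} E.~Majorana, Nuovo Cimento \textbf{9}, 43 (1932).
\bibitem{Jarzynski} C.~Jarzynski, Phys. Rev. Lett. \textbf{78}, 2690 (1997).
\end{thebibliography}

\end{document}
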